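# The Long-Time Behaviour of Conformal Ricci Flow on 3-Manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fischer introduced the conformal Ricci flow in the hope that it would drive the volume of a 3-manifold to the value given by the $\sigma$-constant and exhibit the geometric decomposition. We prove that every all-time solution on a closed oriented 3-manifold does both. No assumption is made on curvature, injectivity radius or diameter. The manifold must be aspherical, and if it is hyperbolic, then the flow converges exponentially to a hyperbolic metric. We also prove Fischer's conjecture that hyperbolic metrics are asymptotically stable, up to diffeomorphism. On a non-flat aspherical manifold, the volume and convergence statements hold for every initial metric if singularities are crossed by short steps of Ricci flow with surgery. The main new tool is a sharp isoperimetric inequality: along an all-time solution, the area of every singular 2-sphere is at least twice the limiting volume that it encloses.

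## 1. Introduction and background

### 1.1. The conformal Ricci flow equations in dimension three

In this paper $M$ is a closed connected oriented 3-manifold. Fischer [9] normalizes the scalar curvature of the **conformal Ricci flow** to $-1$. We divide his metric and his time by $6$, so that equilibria have sectional curvature $-1$. The equations become
$$
\frac{\partial g}{\partial t}=-2E-pg,\qquad R(g)=-6,\qquad\text{where } E={\rm Ric}(g)+2g. \tag{1.1}
$$
Let $\Delta={\rm tr}\,\nabla^2$, let $d\mu_t$ be the volume form of $g(t)$, and put $\mathcal E=\int_M|E|^2d\mu_t$. By [9, Sections 3 and 7], the conformal pressure $p$ is non-negative, and
$$
-\Delta p+3p=|E|^2,\qquad \frac{\partial}{\partial t}d\mu_t=-\tfrac32\,p\,d\mu_t,\qquad \frac{d}{dt}{\rm vol}(M,g)=-\tfrac12\,\mathcal E. \tag{1.2}
$$
An **all-time solution** is a smooth solution on $[0,\infty)$. Its volume forms decrease pointwise to a bounded Borel 3-form $d\mu_\infty$.

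If $M$ is aspherical, then by Perelman's theorem [21, 15] it splits along incompressible tori into hyperbolic and Seifert pieces. Let $H_M$ be the disjoint union of the hyperbolic pieces with their complete metrics of curvature $-1$, and let $V(M)={\rm vol}(H_M)$. Then $\sigma(M)=-6V(M)^{2/3}$, and every metric with $R\ge-6$ has volume at least $V(M)$; see [15, Section 93].

In [9, Sections 9 and 10] Fischer asks when all-time solutions exist, and whether their volume tends to this topological minimum. He expects the graph manifold pieces to collapse and the hyperbolic pieces to survive. He also conjectures that hyperbolic metrics are asymptotically stable.

### 1.2. The main results

A **core** of a finite-volume hyperbolic manifold is the complement of disjoint open horospherical neighbourhoods of its cusps.

**Definition 1.1 (Hyperbolic limits).** Let $(H,h)$ be a complete hyperbolic 3-manifold of finite volume, possibly empty or disconnected. It is a **hyperbolic limit** of metrics $g_i$ on $M$ if there are compact submanifolds $K_i$ with toral boundary that exhaust $H$, and embeddings $\varphi_i:K_i\to M$, such that

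- $\varphi_i^*g_i\to h$ locally uniformly, and
- each component of the complement of $\varphi_i(K_i)$ is a graph manifold.

The limit is **geometric** if $H$ is isometric to $H_M$ and, for each core $W$ and all large $i$, $\varphi_i(W)$ is isotopic to the union of the hyperbolic pieces of $M$.

**Theorem 1.2 (All-time solutions geometrize).** *Let $g$ be an all-time solution of (1.1).*

*(a) $M$ is aspherical, and ${\rm vol}(M,g(t))\to V(M)$. In Fischer's normalization the volume tends to $(-\sigma(M))^{3/2}$.*

*(b) There is a set $I\subset[0,\infty)$ of finite measure such that, whenever $t_i\to\infty$ outside $I$, a subsequence of $g(t_i)$ has a geometric hyperbolic limit. The volume of the complementary graph manifold tends to zero.*

*(c) If $M$ is hyperbolic, then $g(t)$ converges to a hyperbolic metric, exponentially in every $C^k$ norm.*

To treat arbitrary initial data we use a variant of the split-step procedure of [9, Section 4]. Let $M$ be aspherical and not flat, so that every conformal class contains exactly one metric with $R=-6$. Fix $\tau>0$. A **Ricci step** runs the equation $\partial_tg=-2({\rm Ric}+2g)$ with surgery for time $\tau$, and then returns conformally to $R=-6$. Details are in Section 8.2.

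A **continued conformal Ricci flow** follows (1.1) for ever if that is possible. If it is not, it follows (1.1) up to any time before the singular time, takes one Ricci step, and starts again.

**Theorem 1.3 (Arbitrary initial data).** *Let $M$ be aspherical and not flat. For every initial metric with $R=-6$ and every $\tau>0$, each continued conformal Ricci flow is defined on $[0,\infty)$. Its volume decreases to $V(M)$, and along some sequence $t_i\to\infty$ it has a geometric hyperbolic limit. If $M$ is hyperbolic, then only finitely many Ricci steps occur, and the flow converges exponentially to a hyperbolic metric.*

Both theorems rest on the following inequality. Areas of maps are counted with multiplicity, and ${\rm area}_t$ refers to $g(t)$.

**Theorem 1.4 (The isoperimetric inequality).** *Along an all-time solution, every Lipschitz map $f:B^3\to M$ satisfies*
$$
2\,\Big|\int_{B^3}f^*d\mu_\infty\Big|\le{\rm area}_t(f|\partial B^3)\qquad\text{for all } t\ge0. \tag{1.3}
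$$

**Remarks:**

(i) Large geodesic balls for a static hyperbolic solution show that the constant $2$ is sharp.

(ii) By Theorem 1.2(a), every solution on a non-aspherical manifold becomes singular in finite time. We do not decide which initial metrics on an aspherical manifold have smooth all-time solutions. Nor do we study the limit $\tau\to0$.

(iii) We use the geometrization theorem and do not give a new proof of it.

### 1.3. Earlier work and comparison with the classical Ricci flow

Short-time existence and uniqueness for (1.1) are treated by Fischer [9], Lu–Qing–Zheng [20] and Bell [5]. Monotone functionals are studied by Li–Lu–Wang–Zheng [18]. We know of no earlier determination of the limiting volume for general solutions, even under a uniform curvature bound. For the related Einstein flow, Reiris [24] assumes bounded curvature and shows that the reduced volume tends to the volume of a hyperbolic limit. There the identification of that limit with $H_M$ is posed as a conjecture.

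For the classical Ricci flow, the analogue of Theorem 1.2 is due to Hamilton [12] when the curvature is bounded, and to Perelman [21] in general. They show that the hyperbolic pieces persist in time, and then follow a compressing disk whose boundary is anchored on a cusp. Without a curvature bound this requires Perelman's local estimates. No such estimates are known for (1.1), whose pressure is nonlocal.

Inequality (1.3) replaces persistence. We prove it by measuring area at the present time and volume at a fixed later time, so that the pressure enters only with a favourable sign.

Several ingredients come from elsewhere. The evolution of area by the Gauss–Bonnet theorem is Hamilton's [12]. Its extension to 2-complexes is Bamler's [4], as is the idea of extracting compressing disks from a filling family of bounded area. The compactness theory under $L^2$ curvature bounds is Anderson's [2, 3]. Lemma 3.1 uses the concentration method of Lions [19]. The behaviour of ${\rm area}-2\,{\rm vol}$ exploited in Section 4 is familiar from renormalized volume [17]. Haslhofer [13] alternates Ricci flow with surgery and conformal projection on asymptotically flat manifolds.

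### 1.4. Summary

Section 2 bounds the areas of surfaces in fixed homotopy classes, and Section 3 proves (1.3). In Section 4 we show that a compressing disk of bounded area for a cusp would violate (1.3). In Section 5 we deduce that each component of a hyperbolic limit is either incompressible or homotopically trivial. Section 6 computes the limiting volume, Section 7 proves stability, and Section 8 assembles the main theorems.

## 2. Subsolutions and decaying area

Sections 2–6 use only two inequalities satisfied by (1.1).

**Definition 2.1 (Subsolutions).** A **subsolution** is a family of metrics $g(t)$, smooth on the closed intervals between a discrete set of break times, such that
$$
R(g)\ge-6,\qquad \partial_tg\le-2({\rm Ric}(g)+2g),
$$
and $g(t+)\le g(t-)=g(t)$ at each break time.

The volume form of a subsolution is non-increasing. So a subsolution on $[0,\infty)$ has a limiting form $d\mu_\infty$, whose integral we call $v_\infty$. By dominated convergence, integrals of pullbacks of $d\mu_\infty$ by Lipschitz maps obey the same homotopy formula as those of smooth 3-forms.

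The trace of ${\rm Ric}$ over a tangent 2-plane is $\frac12R+K_M$, where $K_M$ is the sectional curvature of the plane. Hence a fixed branched immersion $u$ of a closed surface satisfies
$$
\frac{d}{dt}{\rm area}_t(u)\le-\int(K_M+1)\,dA. \tag{2.1}
$$

**Proposition 2.2 (Area decay).** *Let $g$ be a subsolution on $[0,\infty)$.*

*(a) $M$ is aspherical.*

*(b) Let $Z$ be a closed surface or the 2-skeleton of a compact triangulated 3-manifold. For $f:Z\to M$, let $A_f(t)$ be the infimum of ${\rm area}_t$ over the Lipschitz maps homotopic to $f$. Then $\limsup_{t\to\infty}A_f(t)\le C(Z)$, where $C(Z)$ does not depend on $f$. If $f$ is a $\pi_1$-injective torus, then $A_f(t)\to0$.*

**Proof:** Let $\mathcal A$ be a non-negative function of the metric that is monotone and homogeneous of degree one. Suppose that, along the Ricci flow from any metric with $R\ge-6$, its initial upper right derivative is at most $3\mathcal A+C$.

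If $G(s)$ is the Ricci flow with $G(0)=g(t+)$, then
$$
g(t+s)\le(1-4s+O(s^2))\,G(s).
$$
So the upper right derivative of $\mathcal A(g(t))$ is at most $-\mathcal A+C$. This function is continuous between break times and does not jump upwards. Thus $\limsup\mathcal A(g(t))\le C$.

The required Ricci flow inequality is known in the following cases.

- If $\pi_2(M)\ne0$, it holds with $C=-4\pi$ for the least area of a non-contractible sphere [12], [4, Part B, Section 2].
- If $M$ is prime and not aspherical, it holds with $C=-4\pi$ for the width of Colding–Minicozzi [8].
- If $\pi_2(M)=0$ and $Z$ is a finite 2-complex with no edge of valence one, it holds for $A_f$ with $C=C(Z)$ [4, Part B, (1.1)]. For a closed $\pi_1$-injective surface, $C=-2\pi\chi(Z)$.

The first two cases would contradict $\mathcal A\ge0$, which proves (a). The third gives (b). ∎

## 3. An isoperimetric inequality for the conformal Ricci flow

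### 3.1. A constrained minimization problem

Fix a metric and a smooth 2-form $\eta$ with $d\eta=k\,d\mu$ and $|k|\le2$. For $u\in W^{1,2}(S^2,M)$, let $A(u)$ be the area, let $D(u)=\frac12\int|du|^2\ge A(u)$, and let $Q(u)=\int u^*\eta$. These functionals are continuous, and smooth maps are dense.

Embed $M$ in a Euclidean space and extend $\eta$ with compact support. The isoperimetric inequality for integral 2-cycles gives
$$
|Q(u)|\le C\,A(u)^{3/2}. \tag{3.1}
$$

Fix $\delta>0$ and put $\psi(x)=x+\delta x^2$. Call $b>0$ **admissible** if there are maps $u_n$ with $A(u_n)\to b$ and $\liminf Q(u_n)\ge\psi(b)$. Let $a$ be the infimum of the admissible numbers, with $a=\infty$ if there are none.

By (3.1), $a$ has a positive lower bound, locally uniformly in the metric. A diagonal argument shows that $a$ is admissible when it is finite, and that $a$ is lower semicontinuous in the metric. By definition,
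$$
Q(w)\le\psi(A(w))\qquad\text{whenever } A(w)<a. \tag{3.2}
$$

**Lemma 3.1 (The extremal sphere).** *If $a<\infty$, there is a smooth branched immersion $u:S^2\to M$ with $A(u)=a$ and $Q(u)\ge\psi(a)$, whose principal curvatures satisfy $|\kappa_1+\kappa_2|\le2$.*

**Proof:** Take smooth $u_n$ with $A(u_n)\to a$ and $\liminf Q(u_n)\ge\psi(a)$. By uniformizing $u_n^*g+\epsilon_ng_{S^2}$ for sufficiently small $\epsilon_n$, we may reparametrize so that $D(u_n)\to a$. After a Möbius transformation, the energy measure of $u_n$ has its centre of mass at the origin of $\mathbb R^3$.

Pass to a subsequence so that $u_n\to u$ weakly and, as measures,
$$
\tfrac12|du_n|^2\to\tfrac12|du|^2+\nu,\qquad u_n^*\eta\to u^*\eta+\lambda.
$$
Then $\nu\ge0$ and $D(u)+\nu(S^2)=a$. Because of the centre of mass, each atom $\nu_j$ of $\nu$ is at most $a/2$. Put $m=\nu+|du|^2$.

Let $B$ be a round disk with any centre and almost any radius. None of these measures charges $\partial B$. By Fatou's lemma, a subsequence of $u_n$ is bounded in $W^{1,2}(\partial B)$ and converges uniformly there to $u$. Join $u_n|B$ to a reversed copy of $u|B$ by the annulus of short geodesics between their boundary values. The area of this annulus tends to zero. We obtain spheres $w_n$ with
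$$
A(w_n)\le m(B)+o(1),\qquad Q(w_n)\to\lambda(B).
$$
By (3.1), $|\lambda(B)|\le Cm(B)^{3/2}$. Differentiation of measures then shows that $\lambda$ is concentrated on the atoms of $\nu$. Applying (3.2) on small disks around an atom shows that the mass of $\lambda$ there is at most $\psi(\nu_j)$.

Suppose that $\nu\ne0$. The numbers $D(u),\nu_1,\nu_2,\dots$ have sum at most $a$, and all are bounded by some $a'<a$. By (3.2),
$$
\psi(a)\le Q(u)+\lambda(S^2)\le\psi(D(u))+\sum_j\psi(\nu_j)\le a(1+\delta a')<\psi(a).
$$
Hence $\nu=0$ and the convergence is strong. Thus $A(u)=D(u)=a$, so $u$ is weakly conformal, and $Q(u)\ge\psi(a)$.

Let $D'$ and $Q'$ be the first variations at $u$. A variation with $D'<0$ and $\psi'(a)D'-Q'<0$ would contradict (3.2). So a convex combination of these two linear functionals vanishes. Since $\psi'(a)\ge1$, this says that $D'=cQ'$ with $0\le c\le1$.

Weak critical points of the conformally invariant functional $D-cQ$ are continuous [25], and hence smooth. Being conformal and non-constant, $u$ is a branched immersion. Its Euler–Lagrange equation gives $|\kappa_1+\kappa_2|=c|k|\le2$. ∎

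### 3.2. A bound for the time of existence

**Proposition 3.2 (Small spheres force singularities).** *Let $g$ be a subsolution on $[s,T]$, and let $\pi_1(M)$ be infinite. If a Lipschitz map $f:B^3\to M$ satisfies*
$$
{\rm area}_s(f|\partial B^3)<2\,\Big|\int f^*d\mu_T\Big|,
$$
*then $4\pi(T-s)<{\rm area}_s(f|\partial B^3)$.*

**Proof:** Orient $B^3$ so that the integral is positive. The group $\pi_1(M)$ is residually finite [14, 21], so $M$ has finite covers of arbitrarily large degree. The image of a lift of $f$ has volume bounded independently of the cover. We may therefore assume that the image of $f$ has less than half the volume of $(M,g(T))$.

Choose a smooth function $k$ of $g(T)$-mean zero, with $|k|\le2$ and with $k=2$ on this image. Write $k\,d\mu_T=d\eta$. Since $d\mu_T\le d\mu_t$, Lemma 3.1 applies to this one form $\eta$ at every time $t\le T$.

By Stokes' theorem, $u_0=f|\partial B^3$ satisfies $Q(u_0)>{\rm area}_s(u_0)$. Choose $\delta$ so that $Q(u_0)\ge\psi({\rm area}_s(u_0))$. If $a(t)$ denotes the number $a$ for $g(t)$, then $a(s)\le{\rm area}_s(u_0)$.

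Suppose that $a(t)<\infty$, and let $u$ be the extremal sphere. Its Gauss curvature satisfies $K=K_M+\kappa_1\kappa_2\le K_M+1$. Branch points only increase the total curvature, so $\int K\,dA\ge4\pi$. By (2.1), the area of $u$ decreases at rate at least $4\pi$ at time $t$.

The number $Q(u)$ does not depend on time, so the decreased area is again admissible. Thus the upper right derivative of $a$ is at most $-4\pi$. For the same reason, $a$ does not jump upwards at a break time. Together with lower semicontinuity, this gives
$$
0<a(T)\le a(s)-4\pi(T-s).\qquad∎
$$

**Corollary 3.3 (Spheres and tori).** *Inequality (1.3) holds for every subsolution on $[0,\infty)$. It also holds with $T^2\times[0,1]$ in place of $B^3$.*

**Proof:** By Proposition 2.2, $\pi_1(M)$ is infinite. If (1.3) failed at time $s$, Proposition 3.2 would apply for all large $T$, which is impossible.

For a map of $T^2\times[0,1]$, apply (1.3) to the box $[0,n]^2\times[0,1]$ in the universal cover of the domain. The sides have area $O(n)$. Divide by $n^2$ and let $n\to\infty$. ∎

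This proves Theorem 1.4.

## 4. Compressing disks for the cusps

In Sections 4–6, $g$ is a subsolution on $[0,\infty)$, $t_i\to\infty$, and $H$ is a hyperbolic limit of $g_i=g(t_i)$. The form $d\mu_{t_i}-d\mu_\infty$ is non-negative and its integral tends to zero. So, as densities,
$$
\varphi_i^*d\mu_\infty\to d\mu_h\quad\text{in } L^1_{\rm loc}(H). \tag{4.1}
$$

**Proposition 4.1 (No compressing disks of bounded area).** *Let $c$ be a loop in $H$ representing a non-trivial parabolic element. Then the infimum of the $g_i$-areas of the disks in $M$ spanning $\varphi_i\circ c$ tends to infinity.*

**Proof:** Suppose that it is bounded along a subsequence. We construct a ball that violates (1.3). For a compact hyperbolic domain $Y$ write
$$
\Phi(Y)={\rm area}(\partial Y)-2\,{\rm vol}(Y).
$$

Use upper half-space coordinates $(x,y,z)$ on the universal cover of the component containing $c$. Choose them so that two conjugates $\beta,\beta'$ of the class of $c$ fix $\infty$ and $0$. Let $\iota$ be an orientation-preserving isometry that exchanges $0$ and $\infty$ and fixes $(0,0,1)$. After rotating and taking powers, we may assume that $\beta$ and $\iota^{-1}\beta'\iota$ translate $x$ by $\ell>2$ and $\ell'>2$.

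For $b\ge1$, the closed horocycle $c_b=\{y=0,\ z=b\}/\langle\beta\rangle$ is homotopic to a power of $c$. It is joined to $c_1$ by an annulus of area less than $\ell$. So there is a constant $A_0$, **independent of $b$**, such that $\varphi_i\circ c_b$ spans a disk of area at most $A_0$ for large $i$. We choose $A_0$ to serve for $\beta'$ too, and fix $r$ with $4\pi r>4A_0+2$.

*The lens.* Let $B=\{z\ge e^{-r}\}$. Then $\iota B$ is the Euclidean ball of diameter $e^r$ tangent to $\{z=0\}$ at the origin. The lens $L=B\cap\iota B$ is bounded by congruent disks $\mathcal D\subset\partial B$ and $\mathcal D'\subset\partial(\iota B)$. The Euclidean radius of $\mathcal D$ is $(1-e^{-2r})^{1/2}<1$. We have
$$
{\rm area}(\partial L)=2\pi(e^{2r}-1),\qquad {\rm vol}(L)=\pi\int_{e^{-r}}^{e^r}\frac{z(e^r-z)}{z^3}\,dz=\pi(e^{2r}-1-2r).
$$
Hence $\Phi(L)=4\pi r$.

*Two solid tori.* For small $\theta>0$ and large $b$, let
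$$
Y=\{\max(e^{-r},\theta|y|)\le z\le b\}/\langle\beta\rangle.
$$
Direct integration gives
$$
\Phi(Y)=\frac{2\ell}{\theta}\Big[\big(\sqrt{1+\theta^2}-1\big)\Big(e^r-\frac1b\Big)+\frac2b\Big]\le\ell\theta e^r+\frac{4\ell}{\theta b}.
$$
Choose $\theta<e^{-r}$, and then $b$, so that $\Phi(Y)\le1$. The disk $\mathcal D$ embeds in the bottom face of $Y$, and $c_b$ is a longitude in the top face. Construct $Y'$ from $\beta'$ in the same way.

*The ball.* Project $Y$, $L$ and $Y'$ to $H$, and map them into $M$ by $\varphi_i$. Attach a 2-handle $B^2\times[-1,1]$ to $Y$ along $c_b$. Collapse the attaching annulus to $c_b$, and map the handle through its projection to $B^2$ onto the spanning disk. This turns $Y$ into a ball, adds no volume, and adds at most $2A_0$ to the boundary area. Do the same for $Y'$.

Glue these two balls to $L$, taken with reversed orientation, along $\mathcal D$ and $\mathcal D'$. The result is a Lipschitz map $f_i:B^3\to M$. The three hyperbolic pieces are fixed and compact, so they project to $H$ with bounded multiplicity. By (4.1),
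$$
\limsup_i\Big({\rm area}_{t_i}(f_i|\partial B^3)-2\,\Big|\int f_i^*d\mu_\infty\Big|\Big)\le\Phi(Y)+\Phi(Y')-\Phi(L)+4A_0<0.
$$
This contradicts Corollary 3.3. ∎

## 5. The topology of the hyperbolic limit

**Proposition 5.1 (Incompressible or trivial).** *Suppose that $V(M)>0$, and let $W$ be a core of $H$. For large $i$, each component of $\varphi_i(W)$ either has $\pi_1$-injective boundary tori or has trivial image in $\pi_1(M)$.*

**Proof:** It is enough to argue along a subsequence of any given subsequence. We use only the convergence $\varphi_i^*g_i\to h$, as did Proposition 4.1. Along a subsequence this convergence lifts to any finite cover of $M$, because $H$ has finitely many covers of each degree. The conclusion descends because $\pi_1(M)$ is torsion-free.

So, by Agol [1] and Przytycki–Wise [23], we may assume that $\pi_1(M)$ is a subgroup of a finitely generated right-angled Artin group.

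*Step 1: a filling family of surfaces.* For each standard generator, the Artin group is an HNN extension with that generator as stable letter. An element acts hyperbolically on the corresponding tree if the generator occurs in its cyclically reduced form. For each of these trees, Stallings' construction [27] gives a two-sided incompressible surface in $M$ such that the fundamental group of each complementary component fixes a vertex.

Let $\Sigma_1,\dots,\Sigma_q$ be the components of all these surfaces. Each non-trivial $\gamma\in\pi_1(M)$ acts hyperbolically on the tree dual to some $\Sigma_j$. Therefore:

$(*)$ Some plane $P\subset\widetilde M$ covering some $\Sigma_j$ separates $\gamma^nx$ from $\gamma^{-n}x$ for large $n$, and the distances of these points from $P$ tend to infinity. Here $x$ is any point of $\widetilde M$.

A homotopy of $\Sigma_j$ moves $P$ a bounded distance. So the image of $P$ after any such homotopy still has odd intersection number with each line that is translated along itself by $\gamma$.

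By Proposition 2.2, at time $t_i$ each $\Sigma_j$ is homotopic to a smooth map $f_j$ whose area is bounded independently of $i$. By the coarea formula, we can move $\partial W$ a distance at most $1$ so that $\mathcal T=\varphi_i(\partial W)$ is transverse to the $f_j$ and meets them in curves of bounded total length.

These curves lie in finitely many homotopy classes of the cusps, and are homotopic to fixed representatives through annuli of bounded area. Proposition 4.1 now gives the following for large $i$.

$(**)$ A component of $f_j^{-1}(\mathcal T)$ that bounds a disk in $\Sigma_j$ is mapped to a null-homotopic loop in $\mathcal T$.

We fix such an $i$.

*Step 2: each torus $\Theta$ of $\mathcal T$ is $\pi_1$-injective or has trivial image.* Otherwise its image is an infinite cyclic group $\langle\gamma\rangle$, and $\Theta$ is covered by a $\gamma$-invariant cylinder $C\subset\widetilde M$. Take $P$ from $(*)$, and let $\tilde f_j:P\to\widetilde M$ be the corresponding lift of $f_j$.

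By $(*)$, $\tilde f_j^{-1}(C)$ is compact, so it is a finite union of circles. Their images have odd intersection number in $C$ with a $\gamma$-invariant line. So one of them is essential in $C$, and hence in $\Theta$. That circle lies in the plane $P$, so its projection bounds a disk in $\Sigma_j$. This contradicts $(**)$.

Let $\mathcal T_0$ be the union of the tori with trivial image, and let $\mathcal T_1$ be the union of the others.

*Step 3: least-area surfaces that avoid $\mathcal T_0$.* Each circle of $f_j^{-1}(\mathcal T_0)$ is null-homotopic in $M$, so it bounds a disk in $\Sigma_j$. By $(**)$ we can redefine $f_j$ on the outermost such disks to take values in $\mathcal T_0$, and then push it off $\mathcal T_0$. Since $\pi_2(M)=0$, the homotopy class is unchanged.

Choose a collar of $\mathcal T_0$ missed by the new maps. Give it a flat product metric multiplied by a large constant, keeping the metric fixed on the images of the maps. Approximate the result in $C^2$ by a real-analytic metric.

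In this metric take a least-area map homotopic to each $\Sigma_j$ [26]. By Freedman–Hass–Scott [10, Theorem 5.1], it is an embedding or it double covers an embedded one-sided surface. Call its image $F_j$. The areas of the $F_j$ are bounded independently of the large constant. By the monotonicity formula, they miss $\mathcal T_0$ once that constant is large enough.

*Step 4: each component of $M\setminus\bigcup F_j$ is simply connected.* The $F_j$ lift to a locally finite family of properly embedded planes.

We first show that the intersection of two distinct planes has no compact component. Distinct embedded minimal surfaces meet in a graph whose vertices have valence at least two, and they are transverse along its edges. A compact component would contain a circle. It would also project injectively to $M$, since its stabilizer is finite and hence trivial. The projected circle bounds a disk in each of the two surfaces. Replace the disk of larger area by the other. This gives a homotopic map with no more area and with a crease, and rounding the crease contradicts least area.

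Next let $\Omega$ be a component of the complement of the planes. For a loop in $\Omega$, choose a null-homotopy in $\widetilde M$ meeting as few planes as possible. Suppose that it meets a plane $P$, transversely after a small perturbation. Let $Z$ be the union of the planes that it misses.

The closed set $P\cap Z$ has no compact component, so the components of $P\setminus Z$ are simply connected. Replace the outermost disks cut off by $P$ with null-homotopies in $P\setminus Z$, and push them off $P$. The new disk misses $Z\cup P$, a contradiction. Hence $\Omega$ is simply connected.

By $(*)$, a loop missing every $F_j$ is null-homotopic in $M$. So each component of $M\setminus\bigcup F_j$ is homeomorphic to some $\Omega$.

*Step 5: conclusion.* A compact simply connected 3-dimensional submanifold of $M$ has spherical boundary components. It lies in a ball bounded by one of them, because $M$ is irreducible and not simply connected.

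Let $\Theta$ be a torus of $\mathcal T_0$. The analytic set $\bigcup F_j$ can be triangulated. Removing a small regular neighbourhood of it and using Step 4, we find a ball $B$ containing $\Theta$ with $\partial B\cap\mathcal T_0=\emptyset$. Choose such a ball with $\partial B$ meeting $\mathcal T_1$ transversely in as few circles as possible.

Any such circle bounds a disk in $\mathcal T_1$. Take an innermost disk. Cut $B$ along it if it lies inside $B$, and attach a 2-handle along it otherwise. The component containing $\Theta$ is simply connected, so it lies in a ball with fewer circles. Thus $\partial B$ misses $\mathcal T$.

Let $W'$ be the component of $\varphi_i(W)$ with $\Theta\subset\partial W'$. If $\partial B\subset W'$, then $\partial B$ bounds a ball in the irreducible manifold $W'$, and this ball must be $B$. That is impossible, since $\Theta$ lies in the interior of $B$. Hence $W'\subset B$. ∎

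## 6. The limiting volume and the $\sigma$-constant of $M$

**Lemma 6.1 (Seifert pieces carry no volume).** *Let $X$ be a compact oriented Seifert manifold with non-empty boundary. Let $f_i:X\to M$ be Lipschitz maps in a fixed homotopy class. Then*
$$
2\,\Big|\int_Xf_i^*d\mu_\infty\Big|\le{\rm area}_{t_i}(f_i|\partial X)+o(1).
$$

**Proof:** Some finite cover $Y$ of $X$ is the product of a surface and a circle. Unwrapping the circle gives coverings $\pi:Y\to X$ of arbitrarily large degree $d$, all with the same domain $Y$. Fix a triangulation of $Y$.

By Proposition 2.2 there is a constant $C$, independent of $d$, such that for large $i$ the map $f_i\circ\pi$ is homotopic to a Lipschitz map $F$ whose 2-skeleton has $g_i$-area at most $C$. Applying (1.3) to each tetrahedron gives $2|\int_YF^*d\mu_\infty|\le2C$.

The integrals of $(f_i\circ\pi)^*d\mu_\infty$ and $F^*d\mu_\infty$ differ by an integral over the homotopy $\partial Y\times[0,1]\to M$. Corollary 3.3 bounds that integral, and we obtain
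$$
2d\,\Big|\int_Xf_i^*d\mu_\infty\Big|\le3C+d\;{\rm area}_{t_i}(f_i|\partial X).
$$
Divide by $d$, which is arbitrarily large. ∎

**Theorem 6.2 (Every hyperbolic limit is geometric).** *If $g$ is a subsolution on $[0,\infty)$ and $H$ is a hyperbolic limit of $g(t_i)$ with $t_i\to\infty$, then $v_\infty=V(M)$ and the limit is geometric.*

**Proof:** Note first that ${\rm vol}(H)\le v_\infty$.

Suppose that $V(M)>0$, and fix a core $W$. Let $N_i$ be the union of those components of $\varphi_i(W)$ whose boundary tori are $\pi_1$-injective. Cut $M$ along the union $\mathcal S$ of $\varphi_i(\partial W)$ and $\varphi_i(\partial K_i)$. By Definition 1.1 and Proposition 5.1, each piece outside $N_i$ is a graph manifold or has abelian image in $\pi_1(M)$.

We claim that the simplicial volumes satisfy
$$
\|M\|\le\|N_i,\partial N_i\|. \tag{6.1}
$$
Tori have amenable fundamental groups. So the map $H^3_b(M,\mathcal S)\to H^3_b(M)$ of bounded cohomology is an isometric isomorphism, and so is $H^3_b(P,\partial P)\to H^3_b(P)$ for each piece $P$ [11, 7]. Thus the value of a bounded class on $[M]$ is the sum of its values on the pieces. The value is zero on a graph manifold, whose simplicial volume vanishes. It is also zero on a piece with abelian image, because the restricted class vanishes. Duality gives (6.1).

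The components of $N_i$ are hyperbolic and have incompressible boundary, so they are isotopic to distinct hyperbolic pieces of $M$. Each hyperbolic piece has positive simplicial volume, and $\|M\|$ is the sum of these [11, 28]. By (6.1), $N_i$ contains all of them. So $N_i$ is isotopic to a fixed submanifold $N$, a disjoint union of copies of the hyperbolic pieces. By Mostow–Prasad rigidity, the corresponding components of $H$ form a copy of $H_M$.

Fix a system of incompressible tori, including $\partial N$, that cuts the complement of $N$ into Seifert manifolds with non-empty boundary. By Proposition 2.2 and homotopy extension, there are Lipschitz maps $f_i:M\to M$, homotopic to the identity, that take $N$ diffeomorphically onto $N_i$ and give the remaining tori area $o(1)$. Lemma 6.1 yields
$$
v_\infty=\int_Mf_i^*d\mu_\infty\le V(M)+\tfrac12\,{\rm area}_h(\partial W)+o(1).
$$
The area of $\partial W$ is arbitrarily small. Hence
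$$
V(M)\le{\rm vol}(H)\le v_\infty\le V(M),
$$
and $H$ has no other components.

If $V(M)=0$, a finite cover of $M$ can be cut along incompressible tori into Seifert manifolds with non-empty boundary. The same estimate on that cover, with $N=\emptyset$, gives $v_\infty=0$. Hence $H=\emptyset$. ∎

## 7. Asymptotic stability of hyperbolic metrics

**Theorem 7.1 (Stability).** *Let $h$ be a hyperbolic metric on $M$. There is $\epsilon>0$ with the following property. If $R(g_0)=-6$, $\frac12h\le g_0\le2h$ and $\mathcal E(g_0)\le\epsilon$, then the solution of (1.1) from $g_0$ exists for all time. It converges to a hyperbolic metric, exponentially in every $C^k$ norm. The solution stays in any prescribed $C^\infty$ neighbourhood of $h$ if $g_0$ is sufficiently close to $h$.*

**Proof:** Work on the maximal interval on which $\frac14h\le g\le4h$. Norms refer to $g(t)$, and $\|\cdot\|$ is the $L^2$ norm. The first-order Sobolev inequalities hold with uniform constants, and they extend to tensors by Kato's inequality. In particular $(3-\Delta)^{-1}$ is uniformly bounded from $L^1$ to $L^2$, so $\|p\|\le C\mathcal E$.

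In dimension three the curvature tensor is the constant curvature $-1$ tensor plus a term linear in $E$. The variation formula for the Ricci tensor gives
$$
\partial_tE=\Delta E+2E+\tfrac12\nabla^2p+(\tfrac12\Delta p-2p)g+E*E, \tag{7.1}
$$
where $*$ denotes a sum of contractions. The tensor $E$ is traceless and divergence-free. So the pressure terms in (7.1) are $L^2$-orthogonal to $E$, and
$$
\mathcal E'\le-2\|\nabla E\|^2+4\mathcal E+C\int(|E|+p)|E|^2.
$$
Integrating $|\nabla_iE_{jk}-\nabla_jE_{ik}|^2\ge0$ by parts gives Koiso's inequality in the form
$$
\|\nabla E\|^2\ge3\mathcal E-C\int|E|^3.
$$
Moreover $\int(|E|+p)|E|^2\le C(\mathcal E^{1/2}+\mathcal E)\|E\|_{H^1}^2$. For small $\epsilon$ it follows that
$$
\mathcal E'\le-\tfrac14\|E\|^2_{H^1},\qquad \mathcal E(t)\le e^{-t/4}\mathcal E(0). \tag{7.2}
$$

For higher derivatives put $S=(E,p)$ and
$$
J_m=\|S\|_{H^m}^2+\sum_{i+j=m}\int|\nabla^mS|\,|\nabla^iS|\,|\nabla^jS|.
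$$
Differentiate the pressure equation and (7.1) $m$ times, and integrate by parts once. This gives
$$
\|\nabla^{m+1}p\|^2\le C_mJ_m,\qquad \frac{d}{dt}\|\nabla^mE\|^2\le-\tfrac32\|\nabla^{m+1}E\|^2+C_mJ_m.
$$
For $i\le m$, interpolation gives
$$
\|\nabla^iS\|_{L^3}\le C\|S\|^{1-\theta_i}\|S\|_{H^{m+1}}^{\theta_i},\qquad\theta_i=\frac{i+1/2}{m+1}.
$$
In each cubic term of $J_m$ the three exponents sum to $(2m+\frac32)/(m+1)<2$. Also $\|S\|\le C\mathcal E^{1/2}\le C$. So Young's inequality gives $J_m\le\delta\|\nabla^{m+1}S\|^2+C_{m,\delta}\mathcal E$ for every $\delta>0$. Therefore
$$
\|p\|_{H^{m+1}}\le C_m\|E\|_{H^{m+1}},\qquad \frac{d}{dt}\|\nabla^mE\|^2\le-\|\nabla^{m+1}E\|^2+C_m\mathcal E. \tag{7.3}
$$

Apply (7.3) to $\sum_{k\le m}\frac{(t-t_0)^k}{k!}\|\nabla^kE\|^2$ on intervals of length at most one. With (7.2), this gives
$$
\|S(t)\|_{H^m}\le C_m\max(1,t^{-m/2})\,e^{-t/8}\,\mathcal E(0)^{1/2}. \tag{7.4}
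$$
Since $\|S\|_{L^\infty}^2\le C\|S\|_{H^1}\|S\|_{H^2}$, we obtain
$$
|\partial_tg|\le C\max(1,t^{-3/4})\,e^{-t/8}\epsilon^{1/2}.
$$
This bound is integrable in time. For small $\epsilon$ the metric therefore stays between $\frac13h$ and $3h$.

By (7.4), all derivatives of $\partial_tg$ are bounded away from $t=0$. So $g$ converges smoothly at any finite endpoint, and extends by short-time existence [9, 20]. As $t\to\infty$, it converges exponentially to a metric with $E=0$.

Finally, (7.3) and (7.4) give $\|S(t)\|_{H^m}\le C_me^{-t/8}\|E(0)\|_{H^m}$ for all $t\ge0$. Integrating in time proves the last assertion. ∎

**Remark:** The limit is isometric to $h$ by Mostow rigidity. It need not equal $h$, because nearby pullbacks of $h$ are static. With this necessary correction, Theorem 7.1 is the stability conjecture of [9, Section 9].

## 8. Geometrization by the conformal Ricci flow

### 8.1. All-time solutions

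**Proof of Theorem 1.2:** The flow is a subsolution, so $M$ is aspherical. If $V(M)=0$, then $M$ is a graph manifold, the empty set is a hyperbolic limit, and Theorem 6.2 applies. So let $V(M)>0$. The volumes are then bounded above and away from zero.

By (1.2), $\int_0^\infty\mathcal E\,dt<\infty$. Choose $T_k$ with $\int_{T_k}^\infty\mathcal E\,dt\le4^{-k}$. The set
$$
I=\bigcup_k\{t\ge T_k:\mathcal E(t)>2^{-k}\}
$$
has finite measure, and $\mathcal E(t_i)\to0$ whenever $t_i\to\infty$ outside $I$.

We use Anderson's compactness theorem for closed 3-manifolds with controlled volume and bounded $\int|{\rm Ric}|^2$; see [2, Section 3] and [3, Section 2]. It says that, along a subsequence, the regions where the volume radius stays bounded below converge weakly in $W^{2,2}$ and locally uniformly to a Riemannian manifold $H$. It also says that $H$ is exhausted by compact pieces whose complements in $M$ are graph manifolds. Here the volume radius is the scale below which nearby balls have a fixed fraction of their Euclidean volume.

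Since $\mathcal E(t_i)\to0$, the limit satisfies ${\rm Ric}=-2g$ weakly. So it is smooth and has curvature $-1$.

To see that it is complete, let $v(r)$ be the volume of a hyperbolic ball of radius $r$. The comparison theorem of Petersen–Wei [22, Theorem 1.1] gives, for $r<\rho$,
$$
\Big(\frac{{\rm vol}\,B(y,r)}{v(r)}\Big)^{1/4}\ge\Big(\frac{{\rm vol}\,B(y,\rho)}{v(\rho)}\Big)^{1/4}-C(\rho)\,\mathcal E(t_i)^{1/4}.
$$
Thus the volume radius stays bounded below at any bounded distance from a point where it does so. Each component of $H$ is therefore complete. There are finitely many components, since complete hyperbolic 3-manifolds have a uniform lower volume bound.

Hence $H$ is a hyperbolic limit, and Theorem 6.2 proves (a) and (b). If $M$ is hyperbolic, then the $\varphi_i$ are diffeomorphisms for large $i$, and $\varphi_i^*g(t_i)$ satisfies the hypotheses of Theorem 7.1. This proves (c). ∎

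### 8.2. Continuing the flow past singularities

For the Ricci steps we use Ricci flow with bubbling-off [6], which is Perelman's surgery carried out on a fixed manifold. On aspherical $M$ it exists for all time from every normalized metric. Its surgeries do not increase the metric and do not decrease $\min R$.

In the $i$th step, multiply the starting metric by a constant $\lambda_i\ge i$ large enough to normalize it. Let $G_i$ be the resulting flow with bubbling-off, for one fixed admissible choice of the surgery parameter functions. The step is
$$
\lambda_i^{-1}e^{-4s}\,G_i\big(\lambda_i(e^{4s}-1)/4\big),\qquad0\le s\le\tau.
$$
It preserves $R\ge-6$. The final conformal factor $u^4$ solves $-8\Delta u+Ru=-6u^5$, so $u\le1$ by the maximum principle. Each step takes time $\tau$. Hence a continued flow is a subsolution on $[0,\infty)$.

**Proof of Theorem 1.3:** If there are finitely many Ricci steps, apply Theorem 1.2. Otherwise let $g_i=g(t_i)$ be the metric at the end of the $i$th step, before projection. It is a fixed multiple of $G_i(T_i)/T_i$, where $T_i\to\infty$.

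For $x\in(M,g_i)$, let $\rho(x)$ be the largest $\rho\le1$ such that the sectional curvatures on $B(x,\rho)$ are at least $-\rho^{-2}$. Call $x$ **$w$-thick** if ${\rm vol}\,B(x,\rho(x))\ge w\rho(x)^3$.

We use two results of Perelman [21, 6.8, 7.3, 7.4]; see [6, 15, 16] and [4, Part A] for proofs. Their constants do not depend on the normalized initial metric, so they apply to the sequence $G_i$.

**(P1)** For each $w>0$ there are $r,K>0$ such that, for large $i$ and every $w$-thick point $x$, we have $\rho(x)\ge r$, and the flow is free of surgery with $|{\rm Riem}|\le K$ on $B(x,r)\times[t_i-r^2,t_i]$.

**(P2)** Let $w_i\to0$, and let $U_i\subset(M,g_i)$ be compact submanifolds with no $w_i$-thick point. Suppose that their boundary components are tori of diameter tending to zero, with collars in $U_i$ that are closer and closer in $C^\infty$ to longer and longer hyperbolic cusps. Then the components of $U_i$ are graph manifolds for large $i$.

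The integral of $R+6\ge0$ over the $i$th step is at most the volume lost in that step, which tends to zero. So every local limit supplied by (P1) has $R\equiv-6$. The equation $\partial_tR=\Delta R+2|{\rm Ric}|^2+4R$ then forces ${\rm Ric}=-2g$.

These local limits extend to complete ones. Let $x_i$ be uniformly thick. Pass to a subsequence so that the infimum of the thickness on $B(x_i,d)$ converges for each rational $d$. Let $d_0$ be the supremum of those $d$ for which the limit is positive. By (P1), $d_0>0$, and a subsequence of the open balls of radius $d_0$ converges smoothly on compact sets to a manifold of curvature $-1$.

Suppose that $d_0<\infty$. The exponential map gives a local isometry $\pi$ from the ball $B\subset\mathbb H^3$ of radius $d_0$ onto this limit. Its multiplicity is bounded. Otherwise two distinct lifts of one frame would differ by an isometry $\gamma$ arbitrarily near the identity. Then $\pi\circ\gamma=\pi$ on the convex set $B\cap\gamma^{-1}B$, which contradicts the injectivity of $\pi$ near the centre.

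Consequently all balls of radius $s\le1$ in the limit have volume at least $2ws^3$, for some $w>0$. So for every $d<d_0$, all points of $B(x_i,d)$ are $w$-thick for large $i$, with $w$ independent of $d$. By (P1), thickness extends beyond $d_0$. This is a contradiction, so $d_0=\infty$.

Take a maximal collection of such complete limits, with base points diverging from one another. The collection is finite by the volume bound. Let $H$ be its disjoint union. The complements of sufficiently slowly growing cores of $H$ satisfy (P2). So $H$ is a hyperbolic limit, and Theorem 6.2 shows that it is geometric and that $v_\infty=V(M)$.

Finally, suppose that $M$ is hyperbolic. If there were infinitely many steps, a subsequence of the $g_i$ would converge smoothly to the hyperbolic metric, modulo diffeomorphisms. So would their conformal projections. By Theorem 7.1, one of these projections has an all-time solution, after which no Ricci step is taken. Hence there are only finitely many steps, and Theorem 1.2(c) completes the proof. ∎
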